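# Four-Loop Massless Form Factor Integrals to All Orders in ε

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ε expansion of every massless vertex integral with two light-like legs and at most four loops contains only multiple zeta values, to all orders. We also prove that all these topologies have master integrals of uniform transcendental weight. The first statement remains true with analytic regulators. In that form it fails at five loops, provided Grothendieck's period conjecture holds.

## 1 Introduction

Massless form factors describe the virtual corrections to Drell–Yan and Higgs boson production, and their poles encode the cusp and collinear anomalous dimensions. They are built from vertex integrals with massless propagators, two legs with $p_1^2=p_2^2=0$, and one leg with momentum $q=p_1+p_2$. Once $q^2$ is scaled out, the Laurent coefficients of such an integral in $d=4-2\epsilon$ are pure numbers. In this paper we determine which kind of numbers can occur.

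The three-loop form factors were obtained in Refs. [1,2], and their master integrals were expanded to weight eight in Ref. [3]. At four loops, the planar integrals came first [4,5], and the full QCD result followed in Ref. [6]. The master integrals of all 100 twelve-line topologies were given by Lee, von Manteuffel, Schabinger, Smirnov, Smirnov and Steinhauser [7] through weight eight, and partly weight nine. Their differential equations produce polylogarithms with letters such as $-1$, $i\sqrt3$ and $e^{i\pi/3}$. The reduction to multiple zeta values (MZVs) was found numerically, order by order. Uniform transcendental weight (UT) at higher orders was left as a conjecture.

Published all-order statements rest mainly on linear reducibility [8]. Panzer established this property for three-loop vertices and four-loop propagators, where it restricts the latter to alternating sums [9]. Four-loop propagators have been expanded in MZVs to weight twelve [10], and recently to weight sixteen [11]. For two four-loop form factor topologies, no linearly reducible representation is known [7,12].

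Let $\mathcal Z_w$ be the rational span of MZVs of weight $w$, with $\mathcal Z_0=\mathbb Q$ and $\mathcal Z_w=0$ for $w<0$, and let $\mathcal Z=\sum_w\mathcal Z_w$. In the normalization of Ref. [7] we prove the following.

* **A.** Every Laurent coefficient of every form factor integral with at most four loops lies in $\mathcal Z$. Dots, numerators, any even reference dimension and analytic regulators are allowed.
* **B.** For each such topology, the $\mathbb Q(\epsilon)$-span of its integrals with integer indices has a basis of the form $J=\sum_{w\ge0}J_w\epsilon^w$ with $J_w\in\mathcal Z_w$ for all $w$.
* **C.** If the period conjecture holds, statement A with analytic regulators is false for an explicit five-loop graph with eleven lines.

We perform no integrations. Instead, we show that the complement of $\mathcal U\mathcal F=0$ has a mixed Tate motive over $\mathbb Z$, and then apply Brown's theorem [13].

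Several ideas come from earlier work. The geometric viewpoint and the use of kernel vectors go back to Refs. [14,15]. Stratifications of graph hypersurfaces, including the elimination of a trivalent vertex, were developed for point counting in Refs. [16–18]. Section 2.4 borrows the zero-forcing idea of Ref. [19]. Logarithm motives were linked to dimensional regularization in Ref. [20], and expansions of twisted periods were treated motivically in Ref. [21]. Hodge-type filtrations are used to construct ε-factorized bases in Ref. [22].

Section 2 contains the geometric part of the proof. Section 3 connects it to the ε expansion. In section 4 we derive statements A, B and C, and in section 5 we discuss their scope.

## 2 Stratification of Feynman parameter space

### 2.1 Tate schemes, currents and potentials

All schemes are reduced, separated and of finite type over $\mathbb Z$. We describe them by their points over fields of arbitrary characteristic. We call a scheme *Tate* if its rational motive with compact supports over $\mathbb Z$ lies in the thick subcategory generated by the objects $\mathbb Q(j)$ [23]. We need three rules.

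* **(T1)** If two of a scheme, a closed subscheme and its complement are Tate, so is the third. This permits stratification and inclusion–exclusion.
* **(T2)** Products of Tate schemes are Tate. So are affine, projective, Grassmannian and $\mathbb G_m$ bundles over them. Conversely, $Y$ is Tate if $Y\times\mathbb G_m$ or an affine bundle over $Y$ is.
* **(T3)** For a map $f:V\to W$ of vector bundles over a Tate scheme, $\mathbb P(\ker f)$ is Tate if and only if $\mathbb P(\ker f^T)$ is.

The first two rules are standard. For the third, the subset $\langle fv,w\rangle\ne0$ of $\mathbb P(V)\times\mathbb P(W^*)$ is an affine bundle over the complement of either kernel.

Let $G$ be a connected graph and $H(G)$ its space of conserved edge currents. The Feynman parameters define the bilinear form
$$M_G(k,k')=\sum_e\alpha_ek_ek'_e,\qquad \det M_G=\mathcal U .$$
A current $k$ is in the kernel exactly when the $\alpha_ek_e$ are the differences of a vertex potential $\phi$.

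Let $Y_c(G)$ be the locus in affine $\alpha$-space where $M_G$ has corank $c$, and let $Y_c^\times(G)$ be its part with all $\alpha_e\neq0$. On $Y_c^\times$, the Laplacian with conductances $1/\alpha_e$ has nullity $c+1$. Setting $\alpha_e=0$ contracts $e$, and raises the corank by one if $e$ is a self-loop. Hence, once all proper contractions have been treated, $Y_c(G)$ is Tate if and only if $Y_c^\times(G)$ is.

Most of this section proves the following auxiliary statement.

**Proposition 1.** *If $G$ has at most six loops, all $Y_c(G)$ are Tate.*

First mark two vertices of $G$. Let $\kappa$ be the dimension of the space of kernel vectors with equal potentials at these vertices. Put $r=\infty$ if some kernel vector has unequal potentials there. Otherwise let $r$ be the effective resistance between them. If $G+e$ has an additional edge joining the two vertices, then
$$\operatorname{corank}M_G=\kappa+[r=\infty],\qquad \operatorname{corank}M_{G+e}=\kappa+[r=-\alpha_e],\tag{2.1}$$
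where a bracket equals 1 if its condition holds and 0 otherwise.

**Lemma 1.** *If all $Y_c$ of $G$, $G+e$ and $(G+e)/e$ are Tate, so are the loci with fixed $\kappa$ and $r=0$, $r=\infty$ or $r=1$.*

*Proof.* We use induction on $c$. The first relation in (2.1) gives $\{\kappa=c,\ r\ne\infty\}$. The second then gives $\{\kappa=c,\ r=\infty\}\times\mathbb A^1$. At $\alpha_e=0$ it gives $\{\kappa=c,\ r\ne0\}$. Finally, rescaling $\alpha$ identifies $\{r\ne0,\infty\}$ with $\mathbb G_m\times\{r=1\}$. ∎

### 2.2 Kernel vectors, matrices of rank at most one

Mark some vertices of $G$ as *terminals*, allowing repetitions, and divide them into groups. Let $E_c$ be the scheme of pairs $(\alpha,[k])$, where $\alpha\in Y_c(G)$ and $k\neq0$ is a kernel vector whose potential is constant on each group.

Edges which are not bridges fall into series classes $s$, which carry a common current $k_s$ after a choice of orientations. Thus $M_G=\sum_sa_sk_s^2$, with $a_s=\sum_{e\in s}\alpha_e$. Choose a representative $e_s$ in each class. The *core* is the graph obtained by contracting all edges except the $e_s$ with $a_s\ne0$. Fixing the core means fixing this set of classes.

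**Lemma 2.** *Fix the support of $k$.*

*(a) The corresponding part of $\bigcup_cE_c$ is Tate.*

*(b) Let $G$ have at most four loops and at most three terminals, or at most three loops and four terminals. Then the part with $\operatorname{rank}M_G\le1$ and a fixed core is Tate.*

*Proof.* By (T2) we may use $k$ in place of $[k]$.

(a) Currents with a given support form a Tate scheme, by inclusion–exclusion. For each of them, the parameters off the support are free. Those on the support correspond to potentials subject to a fixed set of equalities. This gives a vector bundle.

(b) We proceed in three steps.

*The core.* It has no cut with fewer than three edges. If it is planar, its dual is simple and has a Laplacian of rank at most one, so the dual is a complete graph on at most four vertices.

If the core is not planar, it is $K_{3,3}$. Then $H=P\otimes P$, where $P$ is the space of triples with sum zero, and $M(x\otimes y,x'\otimes y')$ is symmetric under $x\leftrightarrow x'$. For $M=\lambda\zeta^2$ this forces $\zeta$ to be a product, so $M$ is a tensor product of two rank-one forms on $P$.

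The possibilities, with the potentials $\phi$ of kernel vectors on the core, are therefore as follows.

| core | parameters | condition on $\phi$ |
|---|---|---|
| point or one loop | arbitrary | constant |
| three parallel edges | $\sum 1/a_s=0$ | none |
| $K_4$ | $1/a_{ij}=\lambda\sigma_i\sigma_j$, $\sum\sigma_i=0$ | $\sum\sigma_i\phi_i=0$ |
| $K_{3,3}$ | $1/a_{ij}=\sigma_i\tau_j$, $\sum\sigma_i=\sum\tau_j=0$ | $\sum\sigma_i\phi_i=\sum\tau_j\phi'_j=0$ |

Stratify the pairs $(a,\phi)$ by the pattern of equalities among the values of $\phi$. The pattern fixes the rank of the linear conditions on $\sigma$ and $\tau$, also when some of their entries are set to zero. Each stratum is therefore Tate.

*The current.* The pair $(a,\phi)$ determines $k$ on the core. Requiring $k$ to vanish on given edges of $G$ deletes edges and splits vertices of the core. The core has degree at most three, so this only forces some of its currents to vanish. Over each stratum, the admissible $k$ thus form an affine bundle or the empty set. Inclusion–exclusion then fixes the exact support.

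*The terminals.* Bridges carry no current, so their parameters are free and we contract them. Let $b$ be a current which is conserved except for outflows $b_t$ at the terminals, summing to zero in each group. The remaining condition is $\sum_e\alpha_ek_eb_e=0$ for all such $b$, that is,
$$\sum_t\phi(t)\,b_t+\sum_s\sum_{e\in s\setminus e_s}\alpha_ek_s\,d_e=0,\qquad d_e=b_e-b_{e_s}.\tag{2.2}$$
Here $\phi(t)$ is the value at the image of $t$ in the core, and $d_e$ is the sum of the $b_t$ on one side of the cut $\{e,e_s\}$. This is a linear system for the remaining $\alpha_e$. It suffices to show that its rank and its solvability are constant on each stratum, in all characteristics.

With at most three terminals, every $d_e$ is $0$ or $\pm b_t$. Solvability then means that certain $\phi(t)$ are equal.

With four terminals and core $K_4$, the graph is a subdivided $K_4$. The inner potentials of a chain are free if it carries current, and equal to its end values otherwise. Again only equalities of potentials are imposed.

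With four terminals and a smaller core, the first term of (2.2) is zero or $(\phi_1-\phi_2)d_0$, where $d_0$ belongs to a three-edge cut. Suppose that $\{e,e_s\}$ splits the terminals into two pairs, and that another cut with at most three edges splits them into different pairs. The second cut has an edge inside each side of the first. On one side it therefore has exactly one edge $g$. Since $G$ has no bridges, $\{e,g\}$ and $\{g,e_s\}$ are cuts isolating single terminals, and we can replace $d_e$ by the two corresponding $b_t$.

After these replacements, $d_0$ and the $d_e$ consist, up to signs, of single $b_t$ and at most one sum $b_t+b_{t'}$. For every grouping of four terminals this system is unimodular, which proves the claim. ∎

### 2.3 Removal of a trivalent vertex

Let $\hat G$ be obtained from a connected graph $G$ with $h\le4$ loops by joining a new vertex $v$ to terminals $t_1,t_2,t_3$, which form one group. Then
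$$M_{\hat G}=\begin{pmatrix}M_G&C^T\\ C&A\end{pmatrix},$$
and the three new parameters let $A$ run over all symmetric $2\times2$ matrices.

Let $S_{c,\rho}\subset Y_c(G)$ be the locus where the restriction $\bar C$ of $C$ to $\ker M_G$ has rank $\rho$. Over this locus,
$$\operatorname{rank}M_{\hat G}=h-c+2\rho+\operatorname{rank}\bar A .\tag{2.3}$$
Here the Schur complement $\bar A$ runs over all symmetric forms on $\ker\bar C^T$, a space of dimension $2-\rho$. If $S_{c,\rho}$ is Tate, so is the part of each $Y_{c'}(\hat G)$ above it.

**Lemma 3.** *Assume that all $Y_c(G)$ are Tate, as are the loci where $M_{\hat G}$ has rank 0 or 1. If $h=4$, assume also that its rank-2 locus is Tate, and that either $S_{1,0}$ or $Y_0(\hat G)$ is Tate. Then all $S_{c,\rho}$, and hence all $Y_c(\hat G)$, are Tate.*

*Proof.* By (2.3), the rank-0 locus is $S_{h,0}$. The rank-1 locus consists of $S_{h-1,0}$ and a part above $S_{h,0}$. Both of these strata are therefore Tate.

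For $c=h$ and $c=h-1$, the scheme $E_c=\mathbb P(\ker\bar C)$ is Tate by Lemma 2(b). By (T3), so is $S_{c,1}\sqcup(\mathbb P^1\times S_{c,0})$. This gives all $S_{c,\rho}$ with $c\ge h-1$. For $h\le3$, only $S_{1,0}\cong E_1$ remains, and Lemma 2(a) gives it.

For $h=4$, the rank-2 locus consists of $S_{2,0}$ and parts above strata already treated, so $S_{2,0}$ is Tate. By Lemma 2, $E_1\cup E_2$ is Tate. Removing the $\mathbb P^1$ bundle over $S_{2,0}$ leaves $S_{1,0}\cup S_{2,1}$. Thus all strata are Tate if $S_{1,0}$ is.

In any case, $O=S_{0,0}\cup S_{1,1}\cup S_{2,2}$ is now known to be Tate. The complement of $Y_0(\hat G)$ in $O\times\mathbb A^3$ consists of a Tate part above $S_{0,0}$ and an affine bundle over $S_{1,1}$. Hence, if $Y_0(\hat G)$ is Tate, so are $S_{1,1}$ and $S_{1,0}$. ∎

**Lemma 4.** *Let $\hat G$ be simple and 3-connected with six loops, and let Proposition 1 hold for graphs with fewer edges. If $t_3$ is trivalent in $\hat G$, then $S_{1,0}$ is Tate.*

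*Proof.* In $G$, the vertex $t_3$ has two edges $a,a'$, leading to vertices $u,u'$. Let $T\subset Y_1(G)$ be the locus where the kernel vector $k$ has $\phi(t_1)=\phi(t_2)$. It is Tate by Lemma 1.

Where $k_a\neq0$, varying $\alpha_a$ at fixed $\alpha_a+\alpha_{a'}$ preserves $M_G$ and moves $\phi(t_3)$ freely. Therefore
$$T\cap\{k_a\ne0\}\cong\big(S_{1,0}\cap\{k_a\ne0\}\big)\times\mathbb A^1 .$$
It remains to treat the parts of $T$ and $S_{1,0}$ with $k_a=0$.

There $k$ lives on the connected three-loop graph $G'=G-t_3$ and defines a point of $E_c(G')$. The groups are $\{u,u'\}$ and $\{t_1,t_2\}$ for $T$, and $\{u,u',t_1,t_2\}$ for $S_{1,0}$. All $E_c(G')$ are Tate by Lemma 2. The matrix $M_G$ is $M_{G'}$ bordered by one row and column with a free diagonal entry, and it must have corank one.

For $c=1$ this gives $E_1(G')\times\mathbb G_m\times\mathbb A^1$. For $c=3$ it is impossible. For $c=2$ it gives $(E_2(G')\setminus W)\times\mathbb A^2$, where $W$ is the locus on which the border vanishes on $\ker M_{G'}$.

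Over $W$, exactly one diagonal entry makes $M_G$ of rank one. Thus $W\times\mathbb A^1$ is the part of $E_3(G)$ where $k_a=0$ and the core is not the class of $a$ alone. It is Tate by Lemma 2(b). ∎

### 2.4 Graphs with a large kernel

**Lemma 5.** *If $G$ is simple and 3-connected with at most six loops, then $Y_c^\times(G)$ is Tate for $c\ge4$.*

*Proof.* On these loci the Laplacian has at least five independent null vectors. We first show that this leaves few graphs.

Let $\phi\ne0$ be a null vector with at least three zeros. Let $\Sigma$ be the subgraph of edges which have an end with $\phi\ne0$. Suppose that $\{\phi\neq0\}$ has $p$ components, joined by $m$ edges to $z$ zeros. Current conservation gives $m\ge2z$, and 3-connectedness gives $m\ge3p$ and $z\ge3$. The number of loops of $\Sigma$ is therefore at least
$$m-p-z+1\ge 1+m/6\ge2 .$$
If $\Sigma$ has only two loops, then $m=6$, $z=3$, $p=2$, and both components are trees. These trees are single trivalent vertices, and $\Sigma=K_{2,3}$.

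If $G$ has a 4-cycle, choose $\phi$ vanishing on it. Deleting its edges leaves a connected graph, since $G\ne K_4$ is 3-connected. That graph contains $\Sigma$ and has at most two loops.

If $G$ has a triangle, at least two independent null vectors vanish on it, and deleting its edges leaves at most three loops. Take an edge from a common zero of these vectors to a vertex which is not a common zero. It carries current for one of the vectors, so it lies on a remaining cycle. Choosing $\phi$ to vanish at both its ends again leaves at most two loops for $\Sigma$.

In both cases $G$ has two trivalent vertices $u,u'$ with the same neighbours $t_1,t_2,t_3$. Now choose $\phi$ vanishing on the cycle $ut_1u't_2$. It also vanishes at $t_3$. Hence the connected graph $G-u-u'$, which has at most two loops, is a $K_{2,3}$ with trees attached. Only the $t_j$ can have degree below three in it. Each two-valent vertex of the $K_{2,3}$ is therefore a $t_j$, or is joined to one by a single edge.

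It follows that $G$ consists of two copies of $K_{2,3}$ joined by three edges, some of which may be contracted. If instead $G$ has no cycle of length three or four, it is the Petersen graph, because it has at most ten vertices.

*Two copies of $K_{2,3}$.* The four stars carry currents $k_i\in P$ with $\sum k_i=0$, and
$$M=\sum_{i=1}^4A_i(k_i)+\sum_{j=1}^3y_j(k_1+k_2)_j^2,\qquad A_i(k)=\sum_jk_j^2/g_{ij}.$$
Here $g_i$ is the triple of conductances of star $i$, and $y_j=0$ precisely for the contracted edges.

The subspaces $(k,-k,0,0)$ and $(0,0,k,-k)$ are orthogonal, and neither lies in the kernel. If $\operatorname{rank}M\le2$, the rank is therefore two, and both subspaces map onto lines in $H/\ker M$. This means that $A_1,A_2$ have a common kernel, and so do $A_3,A_4$. Equivalently, all $g_i$ lie in $P$, with $g_1\parallel g_2$ and $g_3\parallel g_4$. There are two cases.

* The lines are distinct and not isotropic. Then $g=g_1+g_2$ and $g'=g_3+g_4$ are nonzero, and the Schur complement vanishes when $y_j=-1/g_j-1/g'_j$. This stratum is $(\mathbb A^1\setminus\{0,1\})^2$ times the space of currents $(g,g',-g-g')$ on $K_{3,3}$ with a fixed support.
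* The lines coincide and are isotropic. Then $g_2=-g_1$ and $g_3=-g_4=\lambda g_1$, and the rank is two when $\sum_jy_jg_{1j}^2=0$. The coordinates are $\lambda\ne0$ and two elements of $P$ with fixed supports.

Both strata are Tate.

*The Petersen graph.* Splitting the vertices into a pentagon and a pentagram, write the Laplacian as
$$\begin{pmatrix}\Lambda&-D\\-D&\Lambda'\end{pmatrix},$$
with $D$ diagonal and invertible. The nullity is at most five, with equality exactly when $\Lambda'=D\Lambda^{-1}D$. In that case $(\Lambda^{-1})_{i,i\pm1}=0$, with indices taken modulo five.

Put $a_i=\Lambda_{i,i+1}$. Rows $j\pm1$ and $j+2$ of column $j$ of $\Lambda\Lambda^{-1}=1$ give
$$\Lambda_{ii}=-\frac{a_{i-1}a_ia_{i+2}}{a_{i+1}a_{i-2}} .$$
We can write $a_i=-\lambda u_iu_{i+1}$ uniquely with $u_1=1$. Then $\Lambda=\lambda\,\mathrm{diag}(u)\,R\,\mathrm{diag}(u)$, where $R=1-\theta-\theta^{-1}$ and $\theta$ is the cyclic shift. Vanishing row sums give $D_{ii}=\lambda u_i(Ru)_i$.

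Conversely, $R^{-1}=1-\theta^2-\theta^{-2}$, so these data give a matrix $\Lambda'$ with the correct zeros and row sums. Hence
$$Y_4^\times\cong\mathbb G_m\times\{[u]\in\mathbb P^4:\ u_i\ne0,\ (Ru)_i\ne0\ \text{for all }i\}.$$
Up to sign, $R$ is the standard totally unimodular matrix of the matroid $R_{10}$ [24]. All intersections of these hyperplanes are therefore projective spaces over $\mathbb Z$ or empty, and the complement is Tate. ∎

### 2.5 From vacuum graphs to form factors

*Proof of Proposition 1.* We use induction on the number of edges, and then on the number of loops. Graphs with at most three edges are immediate. At a cut vertex, bridge or self-loop, $M$ is a direct sum.

If the graph is glued at two vertices from two parts with at least two edges each, its corank is $\kappa_1+\kappa_2+[r_1=-r_2]$, with $-\infty=\infty$. Lemma 1 then applies.

We may therefore assume that the graph, now called $\hat G$, is simple and 3-connected. The low-rank loci required in Lemma 3 are Tate. This follows from the table in section 2.2 up to four loops, and from Lemma 5 at five and six loops.

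With at most five loops there is a trivalent vertex, and Lemma 3 applies. With six loops and two adjacent trivalent vertices, Lemmas 4 and 3 apply.

Otherwise, $\hat G$ has $V$ vertices, $V+5$ edges and at least $2V-10$ trivalent vertices, no two of them adjacent. Thus $3(2V-10)\le V+5$, so $V\le7$. For $V=7$ the graph is $K_{3,4}$, and for $V=5$ it is $K_5$. For $V=6$, the complement has four edges and degrees at most two, and its two-valent vertices are mutually adjacent. This leaves $K_{3,4}/e$ and the octahedron minus an edge. We treat these four graphs directly.

* The octahedron minus an edge is planar. The map $\alpha_e\mapsto1/\alpha_e$ identifies its $Y_c^\times$ with those of its five-loop dual.
* The reduced Laplacians of $K_5$, with vanishing conductances allowed, are all symmetric $4\times4$ matrices. Their rank strata are Tate, by induction on the rank using the usual resolutions by vector bundles over Grassmannians. Vanishing conductances give smaller graphs, so the $Y_c^\times$ are Tate.
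* For $K_{3,4}$ and $K_{3,4}/e$, the graph $G=\hat G-v$ consists of three stars on $t_1,t_2,t_3$, possibly with one edge to $t_3$ contracted. In terms of its currents at $t_1$ and $t_2$, each star contributes an arbitrary symmetric or an arbitrary diagonal form. Consider $\{(\alpha,[w])\in Y_1(G)\times\mathbb P^1:\bar C^Tw\ne0\}$. Rescaling all currents at $t_1$ trivializes this family over $\mathbb G_m\subset\mathbb P^1$. Its fibres over $[1:0]$, $[0:1]$ and $[1:-1]$ are Tate by Lemma 1, so it is Tate. It is also an $\mathbb A^1$ bundle over $S_{1,1}$. Hence $S_{1,1}$ and $S_{1,0}$ are Tate, and Lemma 3 applies. ∎

Now let $G$ be a form factor graph with $N$ lines. The light-like legs are attached at $t_1,t_2$ and the off-shell leg at $t_3$. Put $n=N-1$ and
$$X^+=\{\mathcal U\mathcal F\ne0\}\subset\mathbb P^n,\qquad X=X^+\cap\{\textstyle\prod_e\alpha_e\ne0\}.$$

**Proposition 2.** *If $G$ has at most four loops, $X$ is Tate.*

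*Proof.* Proposition 1 applies to $\hat G$, so all $S_{c,\rho}$ are Tate by Lemma 3.

On $S_{0,0}=\{\mathcal U\ne0\}$, let $(r_{ij})$ be the resistance matrix for currents from $t_1$ and $t_2$ to $t_3$. Since $p_1^2=p_2^2=0$, we have $\mathcal F/\mathcal U=r_{12}$ at $q^2=-1$.

Contract the edge $vt_3$ of $\hat G$, so that only the diagonal of $A$ remains free. The locus $Y_0$ of this graph is Tate by Proposition 1. It lies above $S_{0,0}\cup S_{1,1}\cup S_{2,2}$. Its fibre is a plane above $S_{2,2}$, and a plane minus a line above $S_{1,1}$. Hence its part above $S_{0,0}$ is Tate, and so is the complement
$$\{\beta_1\beta_2=r_{12}^2\}\subset S_{0,0}\times\mathbb A^2,$$
where $\beta_i$ are the diagonal entries of $\bar A$.

The part with $\beta_1\ne0$ is $S_{0,0}\times\mathbb G_m$. The rest is $\{\mathcal U\neq0,\ \mathcal F=0\}\times\mathbb A^1$. Thus $\{\mathcal U\mathcal F\ne0\}\subset\mathbb A^N$ is Tate. The same holds for all contractions of $G$, and inclusion–exclusion shows that $X\times\mathbb G_m$ is Tate. ∎

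## 3 Expansion in ε from twisted cohomology

### 3.1 Parametric integrals, analytic regulators

An integral with numerators is a $\mathbb Q(d)$-combination of scalar integrals with dots in shifted dimensions. Conversely, dimension-shifted integrals are $\mathbb Q(d)$-combinations of unshifted ones [25]. It is therefore enough to study scalar integrals with
$$d=d_0-2\epsilon,\qquad \nu_e=n_e+\delta_e,\qquad d_0\in2\mathbb Z,\quad n_e\in\mathbb Z .$$
We assume that the Newton polytope of $\mathcal U+\mathcal F$ has full dimension, since the integral is scaleless otherwise.

For $L$ loops, put $x_0=\mathcal U^{L+1}/\mathcal F^L$ and $x_e=\alpha_e\mathcal U/\mathcal F$. These functions embed $X$ in a torus as the closed subscheme $\mathcal U(x)=\mathcal F(x)=x_0$. The integral is
$$I=\frac{\Gamma(1-\epsilon)^L\,\Gamma(\sum_e\nu_e-Ld/2)}{\prod_e\Gamma(\nu_e)}\int_\sigma x_0^{-d/2}\prod_ex_e^{\nu_e}\;\Omega,\qquad \Omega=\bigwedge_{e<N}d\log\frac{\alpha_e}{\alpha_N},\tag{3.1}$$
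where $\sigma$ is the positive simplex. Up to a sign, and a rational function of $\epsilon$ when $d_0\neq4$, this is the normalization of Ref. [7].

Write $s=(\epsilon,\delta_1,\dots,\delta_N)$. The prefactor in (3.1) is a rational function of $s$ times
$$\mathcal C(s)=\frac{\Gamma(1-\epsilon)^L\,\Gamma(1+L\epsilon+\sum_e\delta_e)}{\prod_e\Gamma(1+\delta_e)} .$$
Euler's constant cancels in $\mathcal C$, and its Taylor coefficients of degree $j$ lie in $\mathcal Z_j$.

**Lemma 6.** *For generic $\epsilon$, the integral $I$ is regular at $\delta=0$.*

*Proof.* In the Lee–Pomeransky representation [26], $I$ is the Mellin transform of $(\mathcal U+\mathcal F)^{-d/2}$, divided by $\prod_e\Gamma(\nu_e)$ and multiplied by factors regular at generic $d$. The Mellin transform is an entire function times $\prod_v\Gamma(v\cdot\nu-\mu_vd/2)$, where $v\cdot y\ge\mu_v$ are the facet inequalities of the Newton polytope [27]. We must show that $\mu_v=0$ occurs only for coordinate facets, whose poles are cancelled.

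A facet containing monomials of only $\mathcal U$ or only $\mathcal F$ has $v\propto(1,\dots,1)$ and $\mu_v\ne0$. So let the minima $m_{\mathcal U}(v)$ and $m_{\mathcal F}(v)$ of $v$ on the two sets of monomials both vanish. Split $v=v^++v^-$ into its positive and negative entries. The greedy algorithm for spanning trees shows that $m_{\mathcal U}$ is additive under this splitting. Since $m_{\mathcal F}$ is superadditive, $\Delta=m_{\mathcal F}-m_{\mathcal U}$ obeys
$$\Delta(v^+)+\Delta(v^-)\le\Delta(v)=0 .$$

For positive $\alpha$, the derivative $\partial_e(\mathcal F/\mathcal U)$ is the product of the currents through $e$ of two unit flows, so it is bounded by one. As $t\to0$, the ratio $\mathcal F/\mathcal U$ is bounded at $\alpha=t^{v^+}$. It is bounded at $t^v$, and hence also at $t^{v^-}$. Therefore $\Delta(v^\pm)\ge0$, and equality holds throughout.

It follows that $v^+$ and $v^-$ are both constant on the facet, so one of them vanishes. The facet then lies in $y_e=0$ for every $e$ in the support of $v$, and $v$ is a coordinate vector. ∎

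Choose a smooth toric compactification whose fan refines the normal fan of $\mathcal U\mathcal F$. The coefficients of $\mathcal U\mathcal F$ are positive, so near the closure of $\sigma$ each $x_i$ is a monomial times a unit. Along each boundary face, $x^s$ has an exponent $\ell_j(s)$ which is a nonzero integral linear form. The Pochhammer construction [28] gives a compact twisted cycle $\gamma$, with coefficients in $\mathbb Z[e^{\pm2\pi is}]$, which as a locally finite cycle is homologous to
$$\Pi(s)\,\sigma,\qquad \Pi(s)=\prod_j\big(e^{2\pi i\ell_j(s)}-1\big).$$

For $\omega\in\Omega^n(X_{\mathbb Q})[s]$, the analytic continuation of $\int_\sigma x^s\omega$ is thus
$$\langle\omega\rangle=\frac1{\Pi(s)}\int_\gamma x^s\omega=\sum_j\langle\omega\rangle_j ,\tag{3.2}$$
where $\langle\omega\rangle_j$ is a homogeneous rational function of $s$ of degree $j$ with real coefficients. It depends only on the class of $\omega$ in
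$$\mathcal H=\Omega^n(X_{\mathbb Q})[s]\,/\,\nabla\Omega^{n-1}(X_{\mathbb Q})[s],\qquad \nabla=d+\sum_is_i\,d\log x_i .$$

### 3.2 Weights of the expansion coefficients

Let $\mathfrak m$ be the ideal generated by the $s_i$. The connection $\nabla$ modulo $\mathfrak m^{k+1}$, with rational flat sections $x^{-s}\mathbb Q[2\pi is]$, is the pullback $\mathcal L_k$ of the logarithm sheaf of the torus. Each $s_i$ has Hodge type $(-1,-1)$. Since $X$ is affine,
$$H_k:=H^n(X,\mathcal L_k)=\mathcal H/\mathfrak m^{k+1}\mathcal H .$$

The logarithm sheaf is motivic over $\mathbb Z$, and it is an iterated extension of copies of $\mathbb Q(j)$ with $0\le j\le k$ [29]. If $X$ is Tate, the groups $H^n_c(X,\mathcal L_k)$, and by duality the $H_k$, are therefore realizations of mixed Tate motives. Their $\ell$-adic realizations are unramified at all $p\ne\ell$, so they are mixed Tate motives over $\mathbb Z$ [30, §1].

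The de Rham realization of such a motive is graded by the spaces $F^m\cap W_{2m}$, and morphisms preserve this degree $m$. On $H_k$ all degrees are at most $n$, and multiplication by $s_i$ lowers the degree by one.

We use Brown's theorem in the following form [13]. *For a mixed Tate motive over $\mathbb Z$ with non-negative weights, every period of a de Rham class of degree $w$ lies in $\mathcal Z_w+2\pi i\,\mathcal Z_{w-1}$.*

**Lemma 7.** *Let $X$ be Tate. There is a constant $k_0$ such that, if the class of $\omega$ in $H_k$ has degree $m$, then*
$$\langle\omega\rangle_j\in\mathcal Z_{m+j}\otimes\mathbb Q(s)\qquad\text{for } j\le k-k_0 .$$

*Proof.* Take a smooth compactification $\bar X$ of $X_{\mathbb Q}$ with a simple normal crossing boundary. The residue of $\nabla$ along each boundary component is a linear form in $s$. It is nonzero because $X$ is closed in the torus.

At a boundary point, the stalk of the direct image of $\mathcal L_k$ is a Koszul complex on these residues, so they annihilate its cohomology. A power $Q(s)$ of their product, independent of $k$, therefore maps $H_k$ into the image of $H^n_c(X,\mathcal L_k)$.

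Put $g=\deg Q$, and lift $Q\omega$ to a compactly supported class of degree $m-g$. Pairing it with $\sigma$ gives a polynomial $\Psi(s)$ modulo $\mathfrak m^{k+1}$. A coefficient of degree $a$ in $\Psi$ is a period of $H_c^n(X,\mathcal L_a)(-a)$, for a class of degree $m-g+a$. This motive has non-negative weights, so Brown's theorem applies.

Pairing with $\gamma$ instead shows that $\Pi\Psi\equiv\Pi Q\langle\omega\rangle$ modulo $\mathfrak m^{k+1}$. Thus $\Psi$ and $Q\langle\omega\rangle$ agree up to degree $k$ minus a constant. Since $\langle\omega\rangle$ is real, the terms with $2\pi i$ are absent. ∎

### 3.3 Polynomial representatives

To construct master integrals, we need classes of pure degree whose dependence on $s$ is rational. Two facts provide them. Neither requires $X$ to be Tate.

**(i)** *Every compatible sequence of classes in $F^mH_k$ comes from an element of $\mathcal H$.*

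Indeed, $F^mH_k$ is the hypercohomology of the subcomplex of the logarithmic de Rham complex on $\bar X$ spanned by $p$-forms times monomials $s^a$ with $p-|a|\ge m$ [31]. For $k\ge n-m$ this subcomplex is independent of $k$, and it is a subcomplex of the untruncated polynomial complex.

**(ii)** *The localization $\mathcal H_{\mathfrak m}$ is finitely generated over $\mathbb Q[s]_{\mathfrak m}$.*

Indeed, a residue plus a nonzero integer is a unit in this ring. Higher-order poles can therefore be removed as in Ref. [32], and the logarithmic complex on the proper variety $\bar X$ computes $\mathcal H_{\mathfrak m}$.

Call a class *homogeneous of degree $m$* if its image in every $H_k$ has degree $m$. Let $\mathcal N\subset\mathcal H_{\mathfrak m}$ be the submodule generated by the forms regular on $X^+$. These forms are spanned by $x_0^{m_0}\prod_ex_e^{n_e}\Omega$ with $m_0\in\mathbb Z$ and all $n_e\ge1$. They are the integrands with positive indices.

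**Lemma 8.** *If $X$ is Tate, $\mathcal N$ is generated by finitely many homogeneous classes.*

*Proof.* Let $\iota:X\to X^+$ be the inclusion. The cohomology of $\iota_!\mathcal L_k$ is computed by the logarithmic forms multiplied by the ideal of $X^+\setminus X$. In top degree these are the regular forms. The image of $\mathcal N$ in $H_k$ is thus the image of $H^n(X^+,\iota_!\mathcal L_k)$. It is a Hodge substructure [31], and hence graded.

The transition maps between these images are surjective, so each element of pure degree extends to a compatible sequence of that degree. By (i), the sequence comes from a homogeneous class. This class lies in $\bigcap_k(\mathcal N+\mathfrak m^k\mathcal H_{\mathfrak m})$, which equals $\mathcal N$ by (ii) and Krull's intersection theorem.

Let $\mathcal N'$ be the submodule generated by all these classes. Then $\mathcal N\subset\mathcal N'+\mathfrak m^k\mathcal H_{\mathfrak m}$ for every $k$. Krull's theorem gives $\mathcal N=\mathcal N'$, and by (ii) finitely many generators suffice. ∎

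## 4 Results

### 4.1 Four loops

By Proposition 2, Lemmas 7 and 8 apply to every form factor graph with at most four loops. This includes the two topologies without a known linearly reducible representation.

*Proof of A.* For any $k$, split the integrand of (3.1) into forms whose classes in $H_k$ have pure degree. Apply Lemma 7 and let $k\to\infty$. Together with the expansion of $\mathcal C$, this shows that every homogeneous term in the expansion of $I$ in $(\epsilon,\delta)$ lies in $\mathcal Z\otimes\mathbb Q(s)$.

By Lemma 6 we can set $\delta=0$, which gives
$$I\in\mathcal Z((\epsilon)).$$
The same follows for $\delta_e=a_e\epsilon$ with rational $a_e$, whenever this restriction is defined. ∎

*Proof of B.* Let $\omega_a$ be the generators from Lemma 8, with degrees $m_a$, and define
$$J_a(\epsilon)=\epsilon^{m_a}\,\mathcal C(s)\,\langle\omega_a\rangle\Big|_{\delta=0}.$$
Elements of $\mathbb Q[s]_{\mathfrak m}$ restrict to rational functions of $\epsilon$. By Lemma 6, each $J_a$ is therefore a well-defined $\mathbb Q(\epsilon)$-combination of integrals with positive integer indices. Conversely, every such integral is a $\mathbb Q(\epsilon)$-combination of the $J_a$.

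By Lemma 7, the coefficient of $\epsilon^w$ in $J_a$ lies in $\mathcal Z_w$. Collecting the $J_a$ of a topology and of its subtopologies gives a finite UT spanning set, from which we select a basis. ∎

The proof also gives a criterion. An $s$-independent $n$-form with only logarithmic poles on $\bar X$ lies in $F^nH_k$, so it is homogeneous of degree $n$. Any combination of Feynman integrals with such a parametric integrand is UT to all orders, after normalization by $\epsilon^{n}\mathcal C$.

### 4.2 Five loops

Take the graph on $\mathbb Z/9$ in which vertices differing by $\pm1$ or $\pm3$ are joined. Deleting one vertex gives the seven-loop $\phi^4$ graph $\hat G$ known as $P_{7,11}$. Delete a trivalent vertex of $\hat G$ and attach the three legs to its neighbours. The resulting graph $G$ has five loops and eleven lines. It is 2-connected, so it is not scaleless.

We first show, unconditionally, that $H_0=H^n(X)$ is not mixed Tate. The trivalent-vertex formula of Refs. [17,18] gives $|X^+(\mathbb F_p)|\equiv-c_2(\hat G)$ modulo $p$. The $c_2$ invariant of $P_{7,11}$ is known [17,33], and yields
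$$|X^+(\mathbb F_p)|\equiv\Big(\frac{-3}{p}\Big)\pmod p .\tag{4.1}$$

On a variety of dimension $m$ over $\mathbb F_p$, the Frobenius eigenvalues on $H_c^i$ with $i>m$ are divisible by $p$ [34]. This applies to $H^i_c(X^+)$ for $i>n$ and to $H^n_c(X^+\setminus X)$. Moreover, $H_c^i(X^+)=0$ for $i<n$. Modulo $p$, only the image of $H_c^n(X)$ therefore contributes to the trace formula for $X^+$. If $H_0$ were mixed Tate, the left side of (4.1) would be congruent to one fixed integer for almost all $p$. This contradicts (4.1).

*Proof of C.* We use the period conjecture in the form that the period map is injective on motivic periods of Nori motives [35]. Suppose that A held for $G$ with all rational regulators $\delta_e=a_e\epsilon$. By interpolation in the $a_e$, all Taylor coefficients of all $\int_\gamma x^s\omega$ would lie in $\mathcal Z[2\pi i]$.

Let $\mathcal K$ be the normal subgroup of the de Rham motivic Galois group which acts trivially on mixed Tate motives over $\mathbb Z$. By the conjecture, $\mathcal K$ fixes the motivic lifts of these coefficients. The pairing with $\gamma$ therefore vanishes on the submotives $H'_k=(\mathcal K-1)H_k$.

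The maps $H'_{k+1}\to H'_k$ are surjective and strict for the Hodge filtration. By fact (i) of section 3.3, any element of $H'_0=F^0H'_0$ lifts to a class $\omega\in\mathcal H$ whose image lies in every $H'_k$. For this class, $\langle\omega\rangle=0$.

However, $\omega\mapsto\langle\omega\rangle$ is injective on $\mathcal H$; compare Ref. [36]. Its kernel is stable under the $s_i$ and under the shifts $\omega(s)\mapsto x_i^{\pm1}\omega(s\pm e_i)$. With these operators, $\mathcal H$ is the D-module direct image of $\mathcal O_X$ under a closed embedding. It is simple by Kashiwara's equivalence [37], and $\langle\Omega\rangle\ne0$.

Hence $H'_0=0$, so $H_0$ is mixed Tate. This is a contradiction. ∎

## 5 Conclusion

We have extended the MZV evaluation of the four-loop form factor master integrals in Ref. [7] from weights eight and nine to all weights, and to analytically regularized indices. The additional letters in the differential equations always cancel in the one-scale limit. An MZV ansatz is thus justified at any order, including the higher orders in $\epsilon$ which enter five-loop calculations.

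The proof is structural. It supplies no new expansion coefficients, for which differential equations remain the practical method. It establishes that all-order UT bases exist, but does not identify them with the particular basis distributed with Ref. [7].

At five loops the mixed Tate property fails. The resulting statement about numbers depends on the period conjecture and allows analytic regulators. We have not determined whether constants beyond MZVs already occur there for integer indices.
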